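\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ch}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\brak}[2]{\langle #1,#2\rangle}

\title{Counting curves in toric surfaces: walls, periods {\it \&} the failure of polynomiality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
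We determine exactly when the counts of curves in a toric surface, through general points and with prescribed boundary tangency, are piecewise polynomial in the contact orders in every genus. The generating function of the genus $g$ counts is rational, with poles indexed by the minimal positive relations among the contact directions. This gives explicit walls, independent of the genus. Each possible periodic term corresponds to a rigid arrangement of subtorus translates in the dual torus. We prove that every such term occurs, find the genus in which it first occurs, and give a positive formula for its leading part.

For example, counts in $\PP^2$ are piecewise polynomial in genus at most $2$, but not in genus $3$. The only toric surfaces with piecewise polynomial counts in all genera are $\PP^1\times\PP^1$ and its quotients by finite subgroups of the torus. On every other toric surface, each positive integer divides some period.

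\noindent\textbf{MSC 2020 Classification}: 14T90 (primary), 14N10, 14N35, 52B20 (secondary).

\noindent\textbf{Keywords}: logarithmic Gromov--Witten invariants, lattice paths, vector partition functions.
\end{abstract}

\maketitle

\section{Introduction}

Double Hurwitz numbers count covers of $\PP^1$ with prescribed ramification over two points. Goulden, Jackson and Vakil proved that they are piecewise polynomial in the ramification orders \cite{GJV}. The walls lie where a cover can fall into two pieces \cite{Jo}. These are also the walls of a much simpler function, which counts the ways to write the ramification data as a sum of data with one simple zero and one simple pole. We establish the corresponding principle for toric surfaces, and use it to decide when polynomiality holds.

\subsection{Context: polynomiality in dimension two}
Fix primitive vectors $u_1,\dots,u_n\in\ZZ^2$ on the rays of the fan of a toric surface, with repetitions allowed. Let $N_g(m)$ be the number of genus $g$ curves through $n+g-1$ general points that meet the boundary in $n$ labelled points, with contact vectors $m_1u_1,\dots,m_nu_n$. These numbers are intersection numbers against the rank two double ramification cycle \cite{RUK}, which is not polynomial in the contact data.

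Corey, Markwig and Ranganathan \cite{CMR} asked how the counts behave as all contact orders vary, as a way of measuring this failure. They proved (piecewise) polynomiality for two families of rational curves in $\PP^1\times\PP^1$. Ardila--Brugall\'e \cite{AB} and Hahn--Reda \cite{HR} prove piecewise polynomiality in all genera, for Hirzebruch and $h$-transverse surfaces respectively. In their work the tangency varies along two opposite divisors, and the remaining contacts are transverse.

\subsection{Results and techniques}
The vector $m$ lies in the lattice $\Lambda$ of relations among the $u_j$, and in the cone $C$ of nonnegative relations. We call the primitive generators of the rays of $C$ \emph{circuits}. Their Newton polygons are segments and triangles. The number of ways to write $m$ as a sum of circuits is a vector partition function. On each chamber of a subdivision of $C$, it is a sum of polynomials multiplied by characters of $\Lambda$ of finite order.

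\smallskip\noindent
\textbf{The structure of the counts.} We show that this function governs $N_g$.
\begin{enumerate}[(i)]
\item By Theorem~\ref{thmA}, the series $\sum_mN_g(m)z^m$ is rational, with poles only along $z^c=1$ for circuits $c$. So $N_g$ is a quasi-polynomial on each chamber of the vector partition function, and involves only the characters of that function.
\item Our main result, Theorem~\ref{thmB}, is the converse: \emph{every} nontrivial character of the vector partition function occurs. A character determines an arrangement of $n$ subtorus translates in the dual torus. If $r$ multiple points of the arrangement are needed to generate the chamber, then the character is absent for $g<r-1$ and present for $g=r-1$. Its leading coefficient is an explicit positive sum of products of genus $0$ counts.
\end{enumerate}

\smallskip\noindent
\textbf{When polynomiality holds.} For given $u_1,\dots,u_n$, the counts are piecewise polynomial in all genera if and only if every basis of $\Lambda_\RR$ consisting of circuits generates $\Lambda$. This always holds on $\PP^1\times\PP^1$ and its quotients, and on every other toric surface the periods are unbounded (Corollary~\ref{cor-class}). For $\PP^2$ and its toric del Pezzo blowups, the first failure is in genus $3$ (Corollary~\ref{cor-dP}). It comes from the six lines through the four $2$-torsion points of the dual torus.

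We do not claim that the counts jump across every wall, nor that a character persists in every genus after its first appearance.

\smallskip\noindent
\textbf{Tools.} We solve Mikhalkin's lattice path recursion by a sum over trees, and turn the result into a residue formula on the dual torus. The formula depends on the direction used to order the paths. Its individual terms have spurious poles, which can hide the true ones. The main work is to remove them. We do this by cutting the lines of the arrangement into pieces which can be moved independently.

\subsection{Related work}
The Lie algebra and the ordered products in \S\ref{sec-paths} are those of the tropical vertex \cite{GPS}. Lanzat and Polyak use quantum torus Lie algebras to count rational curves \cite{LP}. Our commutation argument follows the pattern of Johnson's treatment of double Hurwitz numbers \cite{Jo}. Lemma~\ref{lem-tree} is the leading order of the graph expansion for vertex operators, used for instance in \cite{BDKS}; we include a direct proof.

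Other kinds of structure in these counts have been found recently. Blomme, Carocci and Urundolil Kumaran prove a multiple cover formula for a refinement of the invariants \cite{BCU}. Ding and Ni prove polynomiality at fixed cogenus for $h$-transverse polygons \cite{DN}.

\subsection{Outline}
In \S\ref{sec-counts} we define the counts and the arrangements. In \S\ref{sec-paths} we locate the poles and walls. In \S\ref{sec-res} we prove the residue formula and the main theorem, and finish with applications and examples.

\section{Counts of curves and arrangements in the dual torus}\label{sec-counts}

\subsection{The counts}
Write $\brak vw=\det(v,w)$. For primitive $u_1,\dots,u_n\in\ZZ^2$, called \emph{ends}, put
\[
\Lambda=\Big\{m\in\ZZ^n:\sum m_ju_j=0\Big\},\qquad C=\Lambda_\RR\cap\RR_{\ge0}^n,\qquad \Lambda_+=\Lambda\cap\ZZ_{>0}^n .
\]
In the theorems we assume that the ends positively span $\RR^2$, so that $\dim C=n-2$. The auxiliary constructions of \S\ref{ss-words}--\S\ref{ss-rays} and \S\ref{ss-probes}--\S\ref{ss-local} apply to any collection of ends.

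For $m\in\Lambda_+$, let $N_g(m)$ be the number of connected genus $g$ parametrized plane tropical curves with labelled ends $m_ju_j$ through
\[
M=n+g-1
\]
general points, counted with the product of their vertex multiplicities. It does not depend on the points \cite{GM}. It equals the logarithmic Gromov--Witten invariant with $M$ point insertions \cite{Mi,Bou}, but we only use the tropical definition. Forgetting the labels, as in the examples of \cite{CMR}, divides the count by the number of permutations of equal contact vectors.

\subsection{Circuits, chambers and lines}
A \emph{circuit} is the primitive generator of an extreme ray of $C$. It is supported on two opposite ends, or on three ends that positively span $\RR^2$. A \emph{chamber} is a connected component of the complement in $C$ of all cones generated by fewer than $n-2$ circuits. A cone generated by circuits contains every chamber that it meets.

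Let $\TT=\operatorname{Hom}(\ZZ^2,\CC^*)$. A point $z\in(\CC^*)^n$ defines a character $\chi(m)=z^m$ of $\Lambda$, and $n$ \emph{lines}
\[
L_j=\{P\in\TT:P(u_j)=z_j\}\cong\CC^*.
\]
Up to translation, this arrangement depends only on $\chi$. For a circuit $c$, we have $\chi(c)=1$ if and only if the lines in the support of $c$ have a common point.

\begin{definition}
For $P\in\TT$, let $C_P$ be the face of $C$ on which $m_j=0$ whenever $P\notin L_j$. For a chamber $\ch$, let $r(\chi,\ch)$ be the least size of a set $S\subset\TT$ with $\ch\subset\sum_{P\in S}C_P$, or $\infty$ if there is none.
\end{definition}

Thus $r(\chi,\ch)<\infty$ exactly when $\ch$ lies in the cone generated by the circuits with $\chi(c)=1$. There are finitely many such $\chi$, and they have finite order. We always represent them by points with $|z_j|=1$.

\begin{lemma}\label{lem-basic}
Suppose $\chi\ne1$ and $r(\chi,\ch)<\infty$. Then $r(\chi,\ch)\ge2$, the ends have at least three different slopes, and no proper nonempty set $I$ of ends has $\sum_{j\in I}m_ju_j=0$ for all $m\in\Lambda$.
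\end{lemma}

\begin{proof}
If $r=1$, all lines have a common point and $\chi=1$. If there are only two slopes, the circuits are the columns of the incidence matrix of a bipartite graph. Every basis among them then generates $\Lambda$, so again $\chi=1$. Finally, a set $I$ as in the statement splits $\Lambda$ as a direct sum. Comparing ranks shows that $I$ and its complement each have a single slope.
\end{proof}

\subsection{Lattice point sums}\label{ss-facts}
We use the following standard facts \cite{BV,SV}.
\begin{enumerate}[(a)]
\item Let $\Pi$ be a rational polyhedron and $p$ a polynomial. Let $\mu$ be a rational affine map whose linear part $\mu_0$ sends nonzero vectors of the recession cone of $\Pi$ into $\RR^n_{\ge0}\smallsetminus\{0\}$. The sum of $p(w)\exp(\xi\cdot\mu(w))$ over the lattice points of $\Pi$ converges when all $\operatorname{Re}\xi_j<0$. It is a finite sum of exponentials divided by a product of factors $1-\exp(\xi\cdot\mu_0(\rho))$, where $\rho$ runs over the primitive generators of the extreme rays of the recession cone.

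\item If $\Pi$ is a cone and $\mu$ is linear, the sum of $p$ over the lattice points of the fibre $\mu^{-1}(m)\cap\Pi$ is a quasi-polynomial on each closed cone of some fan with support $\mu(\Pi)$. Its degree is at most $\deg p$ plus the largest dimension of a fibre. If $p$ is homogeneous and the fibre over $m$ has dimension $d$, its value at $-m$ is $(-1)^{d+\deg p}$ times the sum over the relative interior of that fibre.

\item Let $F(z)=\sum_{m\in\Lambda}f(m)z^m$ be a polynomial divided by a product of factors $1-z^c$, with $c$ circuits. On a translate of each chamber $\ch$,
\[
f(m)=\sum_{r(\chi,\ch)<\infty}\chi(m)^{-1}Q_\chi(m)
\]
for polynomials $Q_\chi$, which are computed as follows. Let $z$ represent $\chi$, and expand $F(z\exp\eps)$ into homogeneous rational functions of $\eps$. Each is the Laplace transform of a distribution on $\Lambda_\RR$, and $Q_\chi$ is the sum of their densities on $\ch$, for the measure in which $\Lambda$ has covolume $1$. More generally, a rational function on the dual of $\Lambda_\CC$ whose denominator is a product of forms $q\cdot\eps$, with $q\in C$, is the Laplace transform of a distribution supported on the cone generated by these $q$.
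\end{enumerate}

\section{Lattice paths and the poles of the generating function}\label{sec-paths}

\subsection{Lattice paths as words}\label{ss-words}
Choose a primitive vector $\ell$ parallel to no end, and oriented lattice coordinates with $\ell=(0,1)$. Call $(a,b)$ \emph{positive} if $a>0$, or if $a=0$ and $b>0$. Write
\[
u_j=\pm H_j(1,\sigma_j),\qquad H_j\in\ZZ_{>0},
\]
and call $j$ \emph{upper} or \emph{lower} according to the sign. A \emph{lattice path} is a sequence $w$ of positive lattice vectors $w_k=(a_k,b_k)$, indexed by its \emph{steps} $k=1,\dots,M$.

Let $U$ be the enveloping algebra of the Lie algebra with basis $E_v$, $v\in\QQ^2$, in which
\[
E_vE_{v'}=E_{v'}E_v+\brak v{v'}E_{v+v'} .
\]
At a left turn of a path, the two terms on the right complete the parallelogram and cut the corner. So Mikhalkin's two multiplicities of $w$ are coefficients of the words
\[
W_+=E_{w_1}\cdots E_{w_M},\qquad W_-=E_{-w_M}\cdots E_{-w_1}
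\]
in the bases of clockwise ordered monomials. The lattice path theorem (\cite[Theorem~2]{Mi}; see \cite[\S3.1]{CMR} for weighted ends) now reads as follows. The coefficient in $\sum_wW_+\otimes W_-$ of a pair of ordered monomials is the number of possibly disconnected tropical curves through $M$ general points whose unlabelled ends are the letters of these monomials. We have suppressed a quarter turn, which does not change the counts.

We need this in a more flexible form. Take commuting variables $X_v$, $v\in\ZZ^2\smallsetminus\{0\}$. Let $\EE_M$ be the linear form sending $X_{v_1}\cdots X_{v_n}$ to the possibly disconnected count through $M$ points with labelled ends $v_1,\dots,v_n$. \emph{It does not depend on $\ell$.} Let $G_+$ and $G_-$ be the clockwise ordered products of $\exp(X_vE_v)$ over the positive and the negative lattice vectors. The theorem says that $\EE_M[G_+\otimes G_-]=\sum_wW_+\otimes W_-$. The elements $G_\pm$ are group-like and the $E_v$ are primitive. Applying the coproduct gives
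\begin{equation}\label{eq-path}
\EE_M\Big[\prod_{j\text{ upper}}\psi_j(G_+)\prod_{j\text{ lower}}\psi_j(G_-)\Big]=\sum_w\ \sum_{i(\cdot),\,j(\cdot)}\ \prod_j\psi_j(W_j)
\end{equation}
for any linear forms $\psi_j$ on $U$ for which the factors on the left are polynomials. On the right, each step $k$ is assigned an upper end $i(k)$ and a lower end $j(k)$. We write $I_j$ for the set of steps assigned to $j$, and $W_j$ for the corresponding subword of $W_+$ or $W_-$.

For $u$ primitive, put $\theta=\brak u\cdot$. For $m\in\QQ_{>0}$, let $\varphi_{mu}$ be the coefficient of $E_{mu}$ in a Poincar\'e--Birkhoff--Witt basis in which letters with $\theta>0$ come first and letters with $\theta<0$ come last. Then $\varphi_v(G_\pm)=X_v$ for each lattice vector $v$ of the relevant sign. Choose $u'\in\QQ^2$ with $\brak u{u'}=1$, and write $v=t(v)u+\theta(v)u'$.

\begin{lemma}\label{lem-tree}
If $v_1+\dots+v_p=mu$ with $m>0$, then
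\[
\varphi_{mu}(E_{v_1}\cdots E_{v_p})=m\sum_T\ \prod_kt(v_k)^{\deg_T(k)-1}\prod_{kk'\in T}\max(\theta_{kk'},0).
\]
Here $T$ runs over the trees on $\{1,\dots,p\}$. For an edge with $k<k'$, the number $\theta_{kk'}$ is the sum of the $\theta(v_l)$ over the component of $T-kk'$ containing $k'$.
\end{lemma}

\begin{proof}
The right side is $1$ if $p=1$. It vanishes if $p\ge2$ and $\theta(v_1)\ge0$, since the $\theta_{1k'}$ add up to $-\theta(v_1)$. So the two sides agree on basis monomials, and it remains to check that the right side respects the relations of $U$.

Exchange adjacent letters $v,v'$, with coordinates $(t,\theta)$ and $(t',\theta')$. Only trees with an edge between them are affected. In the difference, that edge is weighted by the total $\theta$ on the side of $v'$. Contract the edge. Suppose the new vertex has $h$ branches, with totals $\vartheta_1,\dots,\vartheta_h$ adding up to $-\theta-\theta'$. Summing over the set $A$ of branches attached to $v'$ gives
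\[
\sum_At^{h-|A|}t'^{|A|}\Big(\theta'+\sum_{l\in A}\vartheta_l\Big)=(t+t')^{h-1}(t\theta'-t'\theta).
\]
This is $\brak v{v'}$ times the weight of the vertex $v+v'$.
\end{proof}

From now on take $u_j'$ parallel to $\ell$. A step $k\in I_j$ then has $t$-coordinate $t_{jk}=a_k/H_j\ge0$.

\begin{definition}
A \emph{diagram} $D$ consists of assignments $i(\cdot),j(\cdot)$ with all $I_j$ nonempty, and a tree $T_j$ on each $I_j$. It is \emph{connected} if the graph with the ends as vertices and the steps as edges is connected.

The cone $\Pi_D\subset(\RR^2)^M$ is defined by $a_k\ge0$, by $\theta_{kk'}\ge0$ for all tree edges, and by requiring the letters of each $W_j$ to add up to a multiple $m_j(w)u_j$. The weight $p_D(w)$ is the product over $j$ of the terms of Lemma~\ref{lem-tree} indexed by the $T_j$. On $\Pi_D$ it is a homogeneous polynomial of degree $2(2M-n)$.
\end{definition}

Take $\psi_j=\varphi_{m_ju_j}$ in \eqref{eq-path}. Both sides decompose into connected parts by distributing the ends and the $M$ points. Hence
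\begin{equation}\label{eq-diagram}
N_g(m)=\sum_{D\text{ connected}}\ \sum_{\substack{\text{lattice paths }w\in\Pi_D\\ m(w)=m}}p_D(w).
\end{equation}

\subsection{Characterizing the rays}\label{ss-rays}
Let $\mathbf 1_j$ be the standard basis of $\RR^n$, and put
\[
\kappa_k=\sigma_{i(k)}-\sigma_{j(k)},\qquad \nu_k=\frac{\mathbf 1_{i(k)}}{H_{i(k)}}+\frac{\mathbf 1_{j(k)}}{H_{j(k)}},\qquad q_{kk'}=\frac{\nu_k}{\kappa_k}-\frac{\nu_{k'}}{\kappa_{k'}}\quad\text{for }\kappa_k>0>\kappa_{k'} .
\]
Then $m(w)=\sum_ka_k\nu_k$.

\begin{lemma}\label{lem-rays}
Let $w\in\Pi_D$.
\begin{enumerate}[(i)]
\item We have $|b_k-\sigma_{i(k)}a_k|\le\sum_l|\kappa_l|a_l$. In particular, $m(w)\ne0$ if $w\ne0$.
\item If $w$ spans an extreme ray, then $m(w)$ is a multiple of some $\nu_k$ with $\kappa_k=0$ or of some $q_{kk'}$, and $a_l=0$ for all other steps. Such a $w$ is a lattice point as soon as all $a_l$, $\sigma_{i(l)}a_l$ and $\sigma_{j(l)}a_l$ are integers.
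\item The vectors in (ii) are multiples of circuits, unless they have four nonzero entries. A given direction with four nonzero entries arises for only finitely many $\ell$.
\end{enumerate}
The same holds if the words $W_j$, and the trees on them, have extra letters equal to zero at their beginning and end.
\end{lemma}

\begin{proof}
(i) Orient each edge of $T_j$ from the earlier step to the later one, and let it carry the flow $\theta_{kk'}/H_j\ge0$. At step $k$, the net inflow along the upper tree is $b_k-\sigma_{i(k)}a_k$, and the net outflow along the lower tree is $b_k-\sigma_{j(k)}a_k$. Together the trees carry a nonnegative flow on an acyclic directed graph, with divergence $\kappa_ka_k$ at $k$. The bound follows.

(ii) The line through $w$ is cut out by the constraints that are tight at $w$. Cut the trees along the edges with $\theta_{kk'}=0$. Each resulting part $\beta$ of $T_j$ gives the equation
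\[
\sum_{k\in\beta}b_k=\sigma_j\sum_{k\in\beta}a_k .
\]
As a system for $b$, this has the incidence matrix of the bipartite graph whose vertices are the parts and whose edges are the steps. It is solvable if and only if $\sum\kappa_ka_k=0$ on each component of that graph. These equations involve disjoint sets of variables. Among the steps with $a_k>0$, they can leave a one-dimensional solution space only in the two stated cases. The last assertion holds because the matrix is totally unimodular and $b$ is determined by $a$.

(iii) If $q_{kk'}$ is supported on three ends, these have different slopes, so it is a multiple of a circuit. If it is supported on four, the ratio of its entries at $i=i(k)$ and $j=j(k)$ is $-\brak{u_j}\ell/\brak{u_i}\ell$. This determines $\pm\ell$, since $u_i$ and $u_j$ are independent.

Zero letters add vertices of divergence zero in (i), and contribute nothing to the equations in (ii).
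\end{proof}

\subsection{Poles and walls}

\begin{theorem}\label{thmA}
The series $F_g(z)=\sum_{m\in\Lambda_+}N_g(m)z^m$ is a polynomial divided by a product of factors $1-z^c$, with $c$ circuits. For each chamber $\ch$ there are polynomials $Q_{g,\chi}$ such that
\begin{equation}\label{eq-quasi}
N_g(m)=\sum_{r(\chi,\ch)<\infty}\chi(m)^{-1}Q_{g,\chi}(m)\qquad\text{for all }m\in\Lambda_+\cap\overline\ch .
\end{equation}
The right side is an even function of $m$, of degree at most $6g+2n-4$.
\end{theorem}

\begin{proof}
By \eqref{eq-diagram} and \S\ref{ss-facts}(a), $F_g$ is a rational function on $\operatorname{Hom}(\Lambda,\CC^*)$. Each irreducible polar divisor has the form $z^c=\omega$, with $c\in C$ primitive. For \emph{every} $\ell$ there is a primitive ray generator $\rho$ of some $\Pi_D$ with $m(\rho)=hc$ and $\omega^h=1$. By Lemma~\ref{lem-rays}(iii), $c$ is a circuit.

If $c$ is supported on two ends, the point of the ray over $c$ is a lattice point by Lemma~\ref{lem-rays}(ii), so $h=1$. Suppose $c$ is supported on $i,j,j'$. Choose $\ell$ so that $i$ is upper and $j,j'$ are lower. The point of the ray over $H_ic$ has $a_k=H_iH_jc_j$ and $a_{k'}=H_iH_{j'}c_{j'}$, so it is a lattice point. Thus $h$ divides $H_i=\brak{u_i}\ell$. As $\ell$ varies in an open cone, these numbers have greatest common divisor $1$. Hence $\omega=1$, which proves the first claim.

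By \S\ref{ss-facts}(c), equation \eqref{eq-quasi} holds on a translate of $\ch$. Now fix $m\in\Lambda_+\cap\overline\ch$. Over $m$ we have $|\kappa_k|a_k\le|\brak{u_i}{u_j}|m_i/H_j$, where $i=i(k)$ and $j=j(k)$. Choose $\ell$ with all $H_j$ large. By Lemma~\ref{lem-rays}(i), a lattice point of $\Pi_D$ over $m$ with $a_k=0$ then has $w_k=0$. Its weight is zero, whether $k$ is a leaf or an inner vertex of its upper tree. So at every lattice point over $m$ of nonzero weight, all inequalities defining $\Pi_D$ are strict.

By inclusion--exclusion, \eqref{eq-diagram} is a signed sum of fibre sums over closed cones $\Pi$. Each $\Pi$ is some $\Pi_D$, or lies in a face $a_k=0$ of one. By \S\ref{ss-facts}(b), there is a closed full-dimensional cone $\tau$ with $m\in\tau\subset\overline\ch$ such that, for each $\Pi$, either the fibre sum is a quasi-polynomial on $\tau$, or the image of $\Pi$ misses the interior of $\tau$. In the second case the fibre sum vanishes at $m$ too. Indeed, the linear space containing $\Pi_D$ maps onto $\Lambda_\RR$ because $D$ is connected, so a nonzero term would place $m$ in the interior of the image. Thus a single quasi-polynomial gives $N_g$ at $m$ and on the interior of $\tau$. It must be the one for $\ch$.

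The fibres have dimension at most $2g$, with equality for those over $m$ that contain a point of nonzero weight. Such points are interior, and $p_D$ has even degree $2n+4g-4$. Parity and the degree bound follow from \S\ref{ss-facts}(b).
\end{proof}

\subsection{Examples}

\begin{example}
If $n=3$, there is one circuit, and it generates $\Lambda$. So for any lattice triangle and any genus, the number of curves maximally tangent to all three boundary divisors is an even polynomial in the degree.
\end{example}

\begin{example}
For $\PP^1\times\PP^1$, the cone $C$ is a product of two cones of double Hurwitz data. Its walls are the resonance walls of the two factors, and only $\chi=1$ occurs, by Lemma~\ref{lem-basic}. If one section and one fibre have a single contact point each, then $C$ is simplicial and $N_g$ is one polynomial in all the remaining contact orders. This contains the two main theorems of \cite{CMR}.
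\end{example}

\section{Residues and periodic terms}\label{sec-res}

\subsection{The first appearance of a character}
Write $z=\exp\xi$. The line $L_j$ has a coordinate $s=s_j$, in which its points are the characters $v\mapsto\exp(\xi_jt(v))\,s^{\theta(v)}$. Here $t$ and $\theta$ are taken with respect to $u_j,u_j'$. For a set $J$ of ends, let $\Lambda_J\subset\Lambda$ be the lattice of relations supported on $J$. Let $d_J$ be the index in $\ZZ^2$ of the lattice generated by these ends.

\begin{theorem}\label{thmB}
Let $\chi\neq1$ and $r=r(\chi,\ch)<\infty$. On the chamber $\ch$, we have $Q_{g,\chi}=0$ for $g<r-1$. For $g=r-1$, the polynomial $Q_{g,\chi}$ has degree exactly $2n+2g-4$. At a general point $m\in\ch$, its leading part is the positive number
\begin{equation}\label{eq-leading}
\sum_{\{(P_\alpha,J_\alpha)\}}\frac{M!}{[\Lambda:\bigoplus_\alpha\Lambda_{J_\alpha}]}\prod_{\alpha=1}^r\frac{N_0(x_\alpha)}{d_{J_\alpha}(|J_\alpha|-1)!}\ \prod_{j=1}^n\Bigg(m_j\sum_T\frac{\prod_{\alpha\in T}x_{\alpha j}^{\deg_T(\alpha)-1}}{\prod_{\alpha\beta\in T}|s_j(P_\alpha)-s_j(P_\beta)|^2}\Bigg).
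\end{equation}
The outer sum is over sets of $r$ distinct points $P_\alpha$, each with a set $J_\alpha$ of ends that span $\RR^2$ and whose lines pass through $P_\alpha$. We require that $\Lambda_\RR=\bigoplus_\alpha\Lambda_{J_\alpha,\RR}$, and that in the resulting decomposition $m=\sum_\alpha x_\alpha$ each $x_\alpha$ is positive on $J_\alpha$. The inner sum is over trees on $\{\alpha:j\in J_\alpha\}$.
\end{theorem}

Here $N_0(x_\alpha)$ is the genus $0$ count for the ends $J_\alpha$. We will see that it is a homogeneous polynomial on each chamber, so it makes sense at real points.

The proof has four steps. In \S\ref{ss-probes} we extend the description of the poles to a larger class of series. In \S\ref{ss-residue} we write these series as residues. In \S\ref{ss-local} we use the larger class to discard all poles that couple different points of the arrangement. A dimension count in \S\ref{ss-final} finishes the proof.

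\subsection{Series with probes}\label{ss-probes}
Give each end a nonempty finite list of Laurent polynomials $f(s)$, called \emph{probes}. Let $B(s)=s/(1-s)^2=\sum_{h>0}hs^h$. For a diagram $D$ and each $k\in I_j$, take a variable point $p_{jk}\in L_j$ with coordinate $s_{jk}$. Put
\[
V_j=\prod_{f\text{ probe of }j}\Big(\sum_{k\in I_j}t_{jk}f(s_{jk})\Big)\prod_{k\in I_j}t_{jk}^{\deg_{T_j}(k)-1}\prod_{kk'\in T_j}B(s_{jk}/s_{jk'}),
\]
where $B$ is expanded in $s_{jk}/s_{jk'}$ when $k$ precedes $k'$ in $W_j$. This is a polynomial in the $t_{jk}$. Define
\[
F(\xi)=\sum_{D\text{ connected}}\ \sum_w\ \prod_j\operatorname{CT}\Big[V_j\prod_{k\in I_j}p_{jk}(\pm w_k)\Big].
\]
Here $\operatorname{CT}$ is the constant term in the $s_{jk}$, the sign is that of the end $j$, and $w$ runs over lattice paths for which each $I_j$ contains a step with $a_k>0$. If each end has the single probe $1$, then $F=F_g$ by \eqref{eq-diagram}.

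\begin{proposition}\label{prop-probes}
The series $F(\xi)$ converges for $\operatorname{Re}\xi_j<0$ and extends meromorphically. Its poles lie on hyperplanes $c\cdot\xi=\mathrm{const}$, with $c$ a circuit.
\end{proposition}

\begin{proof}
The connected series is a polynomial in the possibly disconnected series of subsets of the ends, so it suffices to treat the latter. We may assume that the probes of $j$ are $h$ copies of $1$, together with monomials $s^{e_1},\dots,s^{e_p}$ with $e_l\ne0$. For $m\in\QQ_{>0}$ put
\[
\psi_j^m(W)=\frac{m^{h-1}}{e_1\cdots e_p}\,\varphi_{mu_j}\big([\dots[W,E_{e_1u_j'}],\dots,E_{e_pu_j'}]\big).
\]
Apply Lemma~\ref{lem-tree}. A letter $eu_j'$ has $t=0$, so it is a leaf. It shifts the $\theta$-coordinate of its neighbour $k$ by $e$, and its two positions together contribute $t_{jk}(\max(e,0)-\max(-e,0))=t_{jk}e$. After division by $e$, this is the effect of the probe $s^e$. By \eqref{eq-path}, the possibly disconnected series is therefore
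\[
\sum_{m\in\QQ_{>0}^n}\EE_M\Big[\prod_j\psi_j^{m_j}(G_\pm)\Big]\exp(\xi\cdot m).
\]
We must check that each $\psi_j^m(G_\pm)$ is a polynomial. The form $\varphi_{mu}$ vanishes on every word that has an initial segment with positive total $\theta$, or a final segment with negative total $\theta$. So in a contributing ordered monomial the sum of $|\theta|$ over the letters is bounded. The sum of their nonnegative $t$-coordinates is $m$, and this leaves finitely many monomials.

Now let $\ell'$ be slightly clockwise from $\ell$, with ordered products $G'_\pm$. Let $\Gamma$ be the ordered product over the sector from $\ell$ (included) to $\ell'$ (excluded), and $\widetilde\Gamma$ the product over the opposite sector. Then
\[
G_+=\Gamma\,G'_+\,\widetilde\Gamma^{-1},\qquad G_-=\widetilde\Gamma\,G'_-\,\Gamma^{-1}.
\]
For each end of the relevant sign, $\theta$ is positive and proper on the sector of the left factor, and negative on that of the right factor. By the vanishing just noted, only finitely many monomials of these two factors contribute, independently of $m$. So $\psi_j^m(G_\pm)$ is a fixed finite combination of terms
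\[
(\text{monomial in the }X_v)\cdot m^{h-1}\varphi_{mu_j}(A\,G'_\pm A'),
\]
with fixed words $A,A'$ that contain the letters $e_lu_j'$.

Write each $X_v$ in these monomials as $\varphi_v(G'_\pm)$, that is, as an extra end of fixed contact order. Apply \eqref{eq-path} for $\ell'$, and then Lemma~\ref{lem-tree}. The weights are polynomial, because a factor $m^{-1}$ cancels against the factor $m$ in the lemma. We obtain finitely many sums as in \S\ref{ss-facts}(a). Their recession cones are obtained by setting the fixed letters and the extra contact orders to zero. These are faces of the cones of Lemma~\ref{lem-rays} for $\ell'$. Thus the normal of any polar hyperplane is as in Lemma~\ref{lem-rays}(ii) for infinitely many $\ell'$, and so it is a multiple of a circuit.
\end{proof}

\subsection{The residue formula}\label{ss-residue}
Let $x,y$ be the coordinates on $\TT$ given by $(1,0)$ and $\ell=(0,1)$. On $L_j$ we have $y=s^{\pm H_j}$. Call a step \emph{proper} if $a_k>0$ and \emph{vertical} if $a_k=0$. From now on a diagram also records which steps are vertical. We carry out the sum over $w$.

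A vertical step $k$ has $t_{jk}=0$, so it must be a leaf of both its trees. The constant term vanishes unless its neighbours are proper steps $k'<k$ in the upper tree and $k''>k$ in the lower tree. Summing over $b_k$ replaces its two edges by the factor
\[
H_{i(k)}H_{j(k)}B_2(y_{k'}/y_{k''}),\qquad B_2(y)=\sum_{b>0}b^2y^b .
\]

For a proper step, the sum over $b_k\in\ZZ$ forces its two points to have the same coordinate $y=y_k$, and we average over the $H_j$ points of $L_j$ above $y_k$. The sum over $a_k$ produces rational functions
\[
\sum_{a>0}a^hK_k^a\quad(h\ge0),\qquad K_k=x(p_{i(k)k})/x(p_{j(k)k}).
\]
Locally $K_k$ is a root of unity times $\exp(\nu_k\cdot\xi)y_k^{-\kappa_k}$.

Let $R_D$ be the resulting rational function of the $y_k$. For $\operatorname{Re}\xi_j<0$ we have
\begin{equation}\label{eq-contour}
F(\xi)=\sum_D\oint R_D\prod_{k\text{ proper}}\frac{dy_k}{2\pi iy_k},
\end{equation}
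over circles close to the unit circle whose radii increase with $k$. The poles of the integrand are at $y_k=0$, $y_k=y_{k'}$ and $K_k=1$. The last kind occurs at the intersection points of $L_{i(k)}$ and $L_{j(k)}$. These poles lie inside the unit circle if $\kappa_k>0$, and outside if $\kappa_k<0$. We call them \emph{inner} and \emph{outer} poles.

\begin{proposition}\label{prop-residue}
Suppose $M\ge2$ and the probes are regular at $y=0$. Then \eqref{eq-contour} holds with each $y_k$ running over small circles around the inner poles of all the steps, with radii increasing in $k$.
\end{proposition}

\begin{proof}
Shrink the contours one at a time, starting with the innermost. This gives the stated circles, together with nested circles around $0$. Suppose some variables lie on circles around $0$, and shrink the innermost of these further. The probes and the functions $\sum_aa^hK^a$ stay bounded. Since $D$ is connected and $M\ge2$, this variable occurs in a factor $B$ or $B_2$, and both vanish at $0$ and $\infty$. So such terms are zero.
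\end{proof}

\subsection{Locality}\label{ss-local}
Fix $\xi^0\in i\RR^n$, with arrangement $(L_j)$, and put $\xi=\xi^0+\eps$. Let $Y$ be the set of $y$-coordinates of intersection points of non-parallel lines. The inner poles lie near $Y$. Near $y_0\in Y$, the perturbed $j$-th line has one sheet for each point of $L_j$ above $y_0$.

The residue formula is therefore a sum over \emph{placed diagrams}. In these, each proper step $k\in I_j$ is given a point $P_{jk}\in L_j$, and the two points of a step have the same $y$-coordinate in $Y$. Call a step \emph{resonant} if it is proper and its two points are equal. In the coordinate $\eta_k=\log(y_k/y(P_{jk}))$,
\[
K_k=\omega_k\exp(\nu_k\cdot\eps-\kappa_k\eta_k),
\]
where $\omega_k=1$ exactly for resonant steps.

The contribution of a placed diagram is a meromorphic germ in $\eps$. It vanishes unless some resonant step has $\kappa_k>0$. It is holomorphic unless some $K_k$ is identically $1$ or an inner pole meets an outer pole. So its denominator is a product of the forms
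\begin{equation}\label{eq-forms}
\nu_k\cdot\eps\quad(k\text{ resonant},\ \kappa_k=0),\qquad q_{kk'}\cdot\eps\quad(k,k'\text{ resonant},\ \kappa_k>0>\kappa_{k'}).
\end{equation}
We expand all germs into homogeneous rational functions of $\eps$. Scaling $\eps$ and $\eta$ together shows that each homogeneous component depends only on a finite jet of the holomorphic factors in the integrand.

\begin{definition}
Suppose each end is equipped with a point $P_j\in L_j$ and a nonempty list of probes. The \emph{local amplitude} with $M\ge1$ steps is the sum of the contributions of the connected placed diagrams with $P_{jk}=P_j$ for all $j,k$. We use the contours of Proposition~\ref{prop-residue}, whether or not its hypotheses hold.
\end{definition}

In a general placed diagram, call an edge of $T_j$ a \emph{link} if it joins two proper steps placed at different points of $L_j$. Removing the links cuts the trees into \emph{pieces}, each placed at one point. The steps join the pieces into connected \emph{clusters}.

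The factor $B(s/s')$ of a link is holomorphic and symmetric in $s,s'$. So the relative order of steps in different clusters does not matter. Moreover, a circle around a point that is not a pole of a given cluster can be shrunk away for the variables of that cluster. Summing over the endpoints of a link between pieces $\beta,\beta'$ of $T_j$ gives the factor
\begin{equation}\label{eq-link}
\sum_{k\in\beta,\ k'\in\beta'}t_{jk}\,t_{jk'}\,B(s_{jk}/s_{jk'}).
\end{equation}
Its Taylor expansion is a sum of products of a probe on $\beta$ and a probe on $\beta'$. The original probes of $j$ are distributed among its pieces, and every piece receives at least one probe. We conclude:
\begin{itemize}
\item[($*$)] Under the hypotheses of Proposition~\ref{prop-residue}, and up to any given degree, $F(\xi^0+\eps)$ is a finite linear combination of products of local amplitudes, one for each cluster. The ends of these amplitudes are the pieces, and we set $\eps_\beta=\eps_j$ for each piece $\beta$ of $T_j$. The terms without links are the local amplitudes of the original ends, one for each choice of the points $P_j$.
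\end{itemize}
The specialization $\eps_\beta=\eps_j$ is legitimate because the forms \eqref{eq-forms} have nonnegative coefficients.

\begin{lemma}\label{lem-localpoles}
The denominator of each homogeneous component of a local amplitude is a product of forms $c\cdot\eps$, with $c$ a circuit of its ends.
\end{lemma}

\begin{proof}
We use induction on $M$, and for fixed $M$ downward induction on the number of ends, which is at most $M+1$. For $M=1$ the amplitude is holomorphic.

Let $M\ge2$ and fix a degree. Replace each probe of $j$ by one that is regular at $y=0$, agrees with it to high order at $P_j$, and vanishes to high order at the other points of $L_j$ above $Y$. Apply ($*$) to the series $F$ with these probes. In the fixed degree, the terms without links give exactly our amplitude. A term with links has either several clusters, each with fewer steps, or one cluster with more ends. By induction its poles come from circuits of the pieces, and these specialize to circuits of the ends. The poles of $F$ itself come from circuits by Proposition~\ref{prop-probes}. The claim follows by subtraction.
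\end{proof}

In a local amplitude each end sits at one point, so the different points can be moved independently. This removes the spurious poles term by term.

\begin{proposition}\label{prop-local}
Each homogeneous component of a local amplitude is a sum, over its placed diagrams, of homogeneous rational functions with the following properties. The denominators are products of the forms \eqref{eq-forms} of that diagram, but $q_{kk'}$ occurs only when $k$ and $k'$ are placed at the same point. If all steps are resonant, or if the original contribution is zero, the term is the original contribution.
\end{proposition}

\begin{proof}
Choose distinct numbers $\gamma_P$ for the distinct points $P$ among the $P_j$. Add to each $\eps_j$ the second coordinate of $\delta\gamma_{P_j}u_j$, where $\delta$ is a new variable. For a step $k$ resonant at $P$, this adds $\delta\gamma_P\kappa_k$ to $\nu_k\cdot\eps$. So the only forms \eqref{eq-forms} that depend on $\delta$ are the $q_{kk'}\cdot\eps$ with $k,k'$ at different points, and all of these do.

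Such a form involves four different ends. By Lemma~\ref{lem-localpoles}, it cancels from the denominator of the sum over all diagrams. Hence the shifted homogeneous component is a polynomial in $\delta$. Its value at $\delta=0$ is the coefficient of $\delta^0$ in its expansion at $\delta=\infty$.

Now take this coefficient separately for each diagram. This preserves the degree and removes all denominators that depend on $\delta$. It does not change a contribution that has no such denominators. If all steps are resonant, the connected diagram sits at one point, so there are none.
\end{proof}

\subsection{Final step of the proof of Theorem~\ref{thmB}}\label{ss-final}
Let $\exp\xi^0$ represent $\chi$. Expand $F_g$ at $\xi^0$ by ($*$), and rewrite each local amplitude using Proposition~\ref{prop-local}. We compute $Q_{g,\chi}$ at a general point of $\ch$, term by term, using \S\ref{ss-facts}(c). For this purpose we restrict $\eps$ to a complement of $\Lambda^\perp$. A term can contribute only if the vectors in its denominator span $\Lambda_\RR$, which has dimension $M-g-1$.

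\smallskip\noindent\textbf{Vanishing.}
For a contributing term, let $S$ be the set of points carrying a resonant step with $\kappa_k\ne0$. It is nonempty. The vectors $q_{kk'}$ at a point $P\in S$ are differences of the vectors $\nu_k/\kappa_k$. So their rank is less than the number of such steps at $P$. Therefore
\[
M-g-1\le\#\{\text{resonant steps}\}-|S| .
\]
Hence $|S|\le g+1$, and equality forces all steps to be resonant.

The vectors $q_{kk'}$ at $P$ lie in $C_P$. Consider a vector $\nu_k$ in the denominator, so that $L_{i(k)}=L_{j(k)}=L$. If $L$ missed $S$, every vector in the denominator would satisfy $\sum_{L_j=L}m_ju_j=0$, contrary to Lemma~\ref{lem-basic}. Thus all these vectors lie in $\sum_{P\in S}C_P$. This cone meets $\ch$, so it contains $\ch$. We get $r\le|S|\le g+1$, which proves the vanishing for $g<r-1$.

\smallskip\noindent\textbf{The case of equality.}
Suppose $|S|=g+1$. All steps are resonant, so the term is an original contribution, and each cluster $\alpha$ sits at one point $P_\alpha\in S$. If the cluster has $n_\alpha$ pieces, it has at least $n_\alpha-1$ steps. Its denominators come from the space of relations among its pieces, which has dimension $n_\alpha-2$. Hence
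\[
n-2\le\sum_\alpha(n_\alpha-2)\le M-\#\{\text{clusters}\}\le M-|S|=n-2 .
\]
So there are $g+1$ clusters, at distinct points, and each is a genus $0$ diagram with $n_\alpha-1$ steps. The direct sum of their spaces of relations maps isomorphically to $\Lambda_\RR$. In particular, the pieces of one cluster belong to different ends, which form a set $J_\alpha$. The number of links is $\sum_\alpha n_\alpha-n=2g$.

\smallskip\noindent\textbf{Genus zero.}
The inequality $|S|\le g+1$ and the analysis of equality apply to any ends and any character. For $g=0$ they leave one cluster and no links. So all lines are concurrent, and only the trivial character occurs. Thus $N_0$ is polynomial on each chamber. It is homogeneous of degree $2n-4$ by \eqref{eq-diagram}.

For the trivial character, the lines of a set of ends $J$ have $d_J$ common points, which contribute equally by translation. It follows that the genus $0$ diagrams with all steps resonant at one given point, and one probe $1$ at each end, have total density $N_0/d_J$. Scaling shows that their lowest homogeneous component has degree $-3(|J|-2)$, which corresponds to densities of degree $2|J|-4$. So the density $N_0/d_J$ comes from that component.

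\smallskip\noindent\textbf{The leading term.}
Return to $g=r-1$. To find the part of lowest degree in $\eps$, replace the factor $B$ in each link \eqref{eq-link} by its value at $(P_\alpha,P_\beta)$. These points lie in the compact torus, so the value is $-|s_j(P_\alpha)-s_j(P_\beta)|^{-2}$. The signs cancel, as there are $2g$ links.

An additional constant probe on a piece acts as differentiation in the variable $\eps$ of that piece. It therefore multiplies the density by $x_{\alpha j}$. A piece has one probe for each link at it. The original probe of $j$, summed over all its pieces, gives $m_j$. This produces the last product in \eqref{eq-leading}.

The steps can be distributed among the clusters in $M!/\prod_\alpha(|J_\alpha|-1)!$ ways. The convolution of densities on the complementary subspaces $\Lambda_{J_\alpha,\RR}$ is their product, divided by the lattice index. This proves \eqref{eq-leading}. Its degree is $\sum_\alpha(2|J_\alpha|-4)+2g=2n+2g-4$.

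\smallskip\noindent\textbf{Positivity.}
Each $N_0(x_\alpha)$ is positive. Indeed, by merging non-parallel ends two at a time, keeping the remaining ones spanning until three are left, one builds a trivalent rational tropical curve with no vertex of multiplicity zero. Marking points on all but one of its ends, and deforming, gives an open set of point conditions with a solution.

It remains to see that the sum is nonempty. Take $S$ of size $r$ with $\ch\subset\sum_{P\in S}C_P$. Let $(x_P)$ be a vertex of the polytope of decompositions $m=\sum x_P$ with $x_P\in C_P$, and let $J_P$ be the support of $x_P$. The spaces $\Lambda_{J_P,\RR}$ are independent because $(x_P)$ is a vertex, and they span because $m$ is general. No $x_P$ is zero, by minimality of $S$.

Suppose the ends of some $J_P$ were all parallel, with common line $L$. By Lemma~\ref{lem-basic}, another $J_{P'}$ would contain an end with line $L$. Then $x_P\in C_{P'}$, and $P$ could be dropped from $S$. So each $J_P$ spans $\RR^2$, and we have found a term of \eqref{eq-leading}. \qed

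\subsection{When polynomiality holds}
If $Q_{g,\chi}\ne0$ for some $\chi\ne1$, then $N_g$ is not polynomial on any open subcone of $\ch$. So adding further walls cannot restore piecewise polynomiality. The \emph{period} of $N_g$ on $\ch$ is the least common multiple of the orders of the characters that occur.

\begin{corollary}\label{cor-class}
\begin{enumerate}[(i)]
\item For given ends, $N_g$ is piecewise polynomial for all $g$ if and only if every basis of $\Lambda_\RR$ consisting of circuits generates $\Lambda$.
\item A complete toric surface has piecewise polynomial counts, for all ends and all genera, if and only if its rays are $\pm u,\pm v$ for some $u,v$.
\item On every other complete toric surface, and for every $N\ge2$, there is a count with $3N$ ends and genus at most $3N-3$ whose period on some chamber is divisible by $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
If every basis of circuits generates $\Lambda$, only $\chi=1$ appears in \eqref{eq-quasi}. If some basis does not, choose $\chi\ne1$ trivial on it and a chamber in its cone, and apply Theorem~\ref{thmB}. This proves (i). Surfaces with rays $\pm u,\pm v$ have only two slopes, so Lemma~\ref{lem-basic} gives one direction of (ii). The other follows from (iii).

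Any other complete fan has three rays that positively span $\RR^2$. Let $(c_1,c_2,c_3)$ be their primitive relation. Take $N$ ends on each of these rays, indexed by $a\in\ZZ/N$, and choose $z$ with $z_{l,a}^{c_l}=\exp(2\pi ia/N)$. The circuits are indexed by triples $(a_1,a_2,a_3)$, and $\chi$ takes the value $\exp(2\pi i(a_1+a_2+a_3)/N)$ on them.

The circuits with $a_1+a_2+a_3=0$ span $\Lambda_\RR$. Indeed, a linear form vanishing on them gives real functions on $\ZZ/N$ with $h_1(a_1)+h_2(a_2)+h_3(a_3)=0$ for all such triples. These functions are affine, hence constant, so the form vanishes on every circuit. Choose a basis among these circuits and a chamber $\ch$ in its cone. Then $r(\chi,\ch)\le3N-2$, and the order of $\chi$ is divisible by $N$. Theorem~\ref{thmB} gives (iii).
\end{proof}

\begin{corollary}\label{cor-dP}
On $\PP^2$, and on its blowups at up to three torus fixed points, the counts are piecewise polynomial for all ends when $g\le2$. This fails for $g=3$.
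\end{corollary}

\begin{proof}
Let $\chi\ne1$ and $r=r(\chi,\ch)<\infty$. Take points $P_1,\dots,P_r$ from a term of \eqref{eq-leading}. Every line passes through one of them, and each of them lies on two non-parallel lines.

Consider tuples of real covectors $\gamma_1,\dots,\gamma_r$ with $\gamma_\alpha(u_j)=\gamma_\beta(u_j)$ whenever $L_j$ contains $P_\alpha$ and $P_\beta$. Setting $\eps_j=\gamma_\alpha(u_j)$ for $P_\alpha\in L_j$ embeds the space of such tuples in $\Lambda^\perp$, which has dimension $2$. On these surfaces any two non-parallel rays form a lattice basis, so two distinct points share lines of at most one slope. Hence $2r-\binom r2\le2$. As $r\ge2$, this gives $r\ge4$, and Theorem~\ref{thmB} excludes $\chi$ for $g\le2$. The failure for $g=3$ is Example~\ref{ex-plane}, whose ends lie on rays of all these surfaces.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex-plane}
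Consider plane curves of degree $d$ meeting the $l$-th coordinate line in two points, with orders $m_l+m_l'=d$. Let $\chi=(-1)^{m_1'+m_2'+m_3'}$. In standard coordinates on $\TT$, the arrangement consists of the six lines $x=\pm1$, $y=\pm1$, $xy=\pm1$. Its four triple points give four circuits, which generate a sublattice of index $2$ in $\Lambda$. The coordinates of $m$ in this basis are
\[
k_0=\tfrac12(m_1+m_2+m_3-d),\qquad k_l=m_l-k_0\quad(l=1,2,3).
\]
On every chamber where these are positive, $r=4$. The sum \eqref{eq-leading} has one term, with $M=8$ and $N_0(x_\alpha)=k_\alpha^2$. Each of the six links contributes $\frac14$. So on these chambers $N_3$ contains the term
\[
(-1)^{m_1'+m_2'+m_3'}\Big(\frac{315}{1024}\,m_1m_1'm_2m_2'm_3m_3'\,(k_0k_1k_2k_3)^2+\text{terms of lower degree}\Big).
\]
\end{example}

\begin{example}
On other surfaces, periodic terms can appear in genus $1$. Take the ends $(1,1)$, $(-1,1)$, $(0,-1)$, $(1,-2)$. The circuits $(1,1,2,0)$ and $(1,3,0,2)$ generate a sublattice of index $2$. There is one chamber, and one nontrivial character, with $r=2$. The two genus $0$ factors are $m_3^2/2$ and $3m_4^2/2$. Hence
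\[
N_1(m)=\text{polynomial}+(-1)^{m_3}\Big(\frac9{64}\,m_1m_2m_3^2m_4^2+\text{terms of lower degree}\Big).
\]
\end{example}

\end{document}
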